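# Colligative properties of solutions at fixed concentration: a proof by spin flips

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexander, Biskup and Chayes proved that a fixed amount of solute selects a unique magnetization in an Ising model of a freezing solvent, and that the solute is locally independent given the spins. We give a short proof of their two main theorems for the full range of parameters. It rests on one finite-volume inequality for the change of the solute partition function under a spin flip. The inequality holds because the amount of solute is conserved and a variance is nonnegative. Applied along a sequence of flips, it yields the rate function. Applied to a bounded number of flips, it yields the local law of the solute.

## 1. Introduction

### 1.1. Motivation

Salt lowers the freezing point of water, and a closed sample of salt water freezes over an interval of temperatures. Alexander, Biskup and Chayes [1] derived both effects from a lattice model. Their main results are a large-deviation principle for the magnetization, with a strictly convex rate function, and a description of the typical spin and salt configurations. Vanishing concentrations are treated in the sequel [2].

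The proof in [1], which is the only one we know of, is based on counting. It uses Stirling's formula to obtain a joint large-deviation principle for the magnetization and the amount of salt in the liquid. Extreme values of these two quantities are excluded by stochastic domination and Chernoff bounds. Strict convexity comes from a second-derivative calculation in two variables, and the local law of the salt from a separate expansion of binomial coefficients.

Here these steps are replaced by one inequality, Lemma 3.2. We never count salt configurations or locate the amount of salt in the liquid, so the joint large-deviation principle is neither used nor reproved. The inequality is valid up to the extreme magnetizations, which therefore need no separate estimates. The only results we quote are Cramér's theorem and the properties of the Ising pressure needed to state the theorems.

Several ingredients have precedents. The observation that the salt partition function depends on the spins only through the magnetization is from [1], as is the stationarity calculation in Lemma 3.3. Writing a ratio of partition functions as an expectation is Zwanzig's perturbation identity [10]. Bounding the ratios of a sequence by combining a three-term recurrence with log-concavity is a known technique for special functions; see Amos [3] for Bessel functions and Segura [9] for related hypergeometric bounds. Our sequence is a Krawtchouk polynomial, and Lemma 3.2 is an instance of this technique in which both inputs have immediate probabilistic proofs. Conditioned Bernoulli vectors such as our salt variables are studied by other methods in [4]. The block argument for the pure Ising model in Lemma 3.1 is classical, in the spirit of Lanford [7].

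### 1.2. The Hamiltonian

Each site $x\in\mathbb Z^d$ carries a spin $\sigma_x\in\{-1,+1\}$, with $+1$ for liquid and $-1$ for ice, and a salt variable $S_x\in\{0,1\}$. The formal Hamiltonian of [1] is

$$
\beta\mathscr H=-J\sum_{\langle x,y\rangle}\sigma_x\sigma_y-h\sum_x\sigma_x+\kappa\sum_xS_x\frac{1-\sigma_x}2. \tag{1.1}
$$

Here $J>0$ is the nearest-neighbor coupling, $h\in\mathbb R$ measures the preference for liquid, and $\kappa>0$ is the cost of placing salt in ice. The salt concentration $c$ is held fixed.

### 1.3. Heuristic derivation and outline

Suppose that a liquid site holds salt with probability $q_+$ and an ice site with probability $q_-$. Melting one site multiplies the salt partition function by $1+(e^\kappa-1)q_-$. Freezing one site multiplies it by $1-(1-e^{-\kappa})q_+$. In a large system these two factors should be reciprocal, say $r$ and $1/r$. Together with the prescribed concentration, this determines $r$ as a function of the magnetization $m$. The salt then acts on the spins as an additional field $\frac12\log r$. This field decreases strictly with $m$, which is the source of strict convexity. We will show that the exact factor is trapped between the predictions for the configurations before and after the flip.

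Section 2 states the results and Section 3 proves them.

## 2. Rigorous results

### 2.1. The model

Fix $d\ge1$. Let $\Lambda_L$ be the cube of $n=L^d$ sites centered at the origin, and set

$$
M_L=\sum_{x\in\Lambda_L}\sigma_x,\qquad N_L=\sum_{x\in\Lambda_L}S_x,\qquad Q_L=\sum_{x\in\Lambda_L}S_x\frac{1+\sigma_x}2 .
$$

Let $\mathbb P_L^{\pm,J}$ be the zero-field Ising measure in $\Lambda_L$ with plus or minus boundary condition, and let $\mathbb E_L^{\pm,J}$ be its expectation. We write $P_L^{\pm,c,h}$ for the Gibbs measure of (1.1) with the same boundary condition, conditioned on $N_L=N:=\lfloor cn\rfloor$. The last term of (1.1) equals $\kappa(N_L-Q_L)$, so

$$
P_L^{\pm,c,h}(\sigma,S)\ \propto\ \mathbb P_L^{\pm,J}(\sigma)\,e^{hM_L+\kappa Q_L}\,\mathbf 1_{\{N_L=N\}}. \tag{2.1}
$$

### 2.2. Main theorems

We recall the standard facts about the Ising pressure; see [6, Chapter 3] and the Lee–Yang theorem [8]. For both boundary conditions and all $t\in\mathbb R$,

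$$
\phi(t):=\lim_{L\to\infty}\frac1n\log\mathbb E_L^{\pm,J}\bigl(e^{tM_L}\bigr)=\int_0^{|t|}\mathfrak m(s)\,ds. \tag{2.2}
$$

The magnetization $\mathfrak m$ is a continuous, strictly increasing map of $[0,\infty)$ onto $[m_\star,1)$, where $m_\star\ge0$ is the spontaneous magnetization. Denote its inverse by $\mathfrak h$ and define

$$
\mathscr F_J(m)=\int\mathfrak h(m')\,\mathbf 1_{\{m_\star\le m'\le|m|\}}\,dm',\qquad m\in(-1,1). \tag{2.3}
$$

Thus $\mathscr F_J'$ is continuous and nondecreasing, vanishes on $[-m_\star,m_\star]$, and tends to $\pm\infty$ as $m\to\pm1$.

Let $\mathscr S(p)=p\log p+(1-p)\log(1-p)$ on $[0,1]$, and $\mathscr S=+\infty$ elsewhere. The variational problem of [1] is $G_{h,c}(m)=\inf_{\theta\in[0,1]}\mathscr G_{h,c}(m,\theta)$, where

$$
\mathscr G_{h,c}(m,\theta)=\mathscr F_J(m)-hm-\kappa\theta c+\frac{1+m}2\mathscr S\Bigl(\frac{2\theta c}{1+m}\Bigr)+\frac{1-m}2\mathscr S\Bigl(\frac{2(1-\theta)c}{1-m}\Bigr). \tag{2.4}
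$$

The next two statements are Theorems 2.1 and 2.2 of [1].

**Theorem 2.1.** *Let $J,\kappa>0$, $c\in(0,1)$ and $h\in\mathbb R$. For every $m\in(-1,1)$,*

$$
\lim_{\epsilon\downarrow0}\lim_{L\to\infty}\frac1n\log P_L^{\pm,c,h}\bigl(|M_L-mn|\le\epsilon n\bigr)=-G_{h,c}(m)+\inf_{(-1,1)}G_{h,c}. \tag{2.5}
$$

*On $(-1,1)$ the function $G_{h,c}$ is finite and strictly convex, and $G_{h,c}'(m)\to\pm\infty$ as $m\to\pm1$. It has a unique minimizer $m(h,c)$, which depends continuously on $(h,c)$ and increases strictly with $h$.*

**Theorem 2.2.** *Under the same assumptions, let $\rho_L^\pm$ be the law of $M_L/n$ under $P_L^{\pm,c,h}$. For every set $\mathcal A$ of spin configurations in $\Lambda_L$,*

$$
P_L^{\pm,c,h}(\sigma\in\mathcal A)=\int\rho_L^\pm(dm')\,\mathbb P_L^{\pm,J}\bigl(\mathcal A\,\big|\,M_L=\lfloor m'n\rfloor\bigr). \tag{2.6}
$$

*Furthermore, the following hold with $m=m(h,c)$.*

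1. *For every finite $\Lambda\subset\mathbb Z^d$, $\bar\sigma\in\{-1,1\}^\Lambda$ and $\bar S\in\{0,1\}^\Lambda$,*
$$
\lim_{L\to\infty}P_L^{\pm,c,h}\bigl(S_\Lambda=\bar S\,\big|\,\sigma_\Lambda=\bar\sigma\bigr)=\prod_{x\in\Lambda}q_{\bar\sigma_x}^{\bar S_x}(1-q_{\bar\sigma_x})^{1-\bar S_x}, \tag{2.7}
$$
*where $(q_+,q_-)$ is the unique solution in $[0,1]^2$ of*
$$
\frac{q_+}{1-q_+}=e^\kappa\frac{q_-}{1-q_-},\qquad\frac{1+m}2q_++\frac{1-m}2q_-=c. \tag{2.8}
$$

2. *As $L\to\infty$, the measures $\rho_L^\pm$ converge weakly to $\delta_m$.*

### 2.3. Phase diagram

Phase separation corresponds to $|m(h,c)|<m_\star$. The description of this region in [1, Section 2.3] also follows from our proof.

**Proposition 2.3.** *Let $c\in(0,1)$ and $|m|\le m_\star$, and define $q_\pm$ by (2.8). Then $m(h,c)=m$ if and only if*

$$
h=\frac12\log\frac{1-q_+}{1-q_-}. \tag{2.9}
$$

*Let $h_\pm(c)$ be the right-hand side at $m=\pm m_\star$. The functions $h_\pm$ are continuous, negative and strictly decreasing, and they tend to zero as $c\downarrow0$. We have $|m(h,c)|<m_\star$ exactly when $h_-(c)<h<h_+(c)$, and this interval is nonempty if $m_\star>0$.*

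## 3. Proofs

Throughout, $L$ is large enough that $c_L:=N/n\in[c/2,c]$. Terms written $O(\cdot)$ are uniform in the spin configuration.

### 3.1. Preliminaries

We start with the standard large-deviation estimate for the pure Ising model. Its proof is included so that nothing from [1] is assumed.

**Lemma 3.1.** *The function $\mathscr F_J$ extends continuously to $[-1,1]$. For every continuous $f\colon[-1,1]\to\mathbb R$ and every interval $I\subset[-1,1]$ of positive length,*

$$
\lim_{L\to\infty}\frac1n\log\mathbb E_L^{\pm,J}\bigl(e^{nf(M_L/n)}\mathbf 1_{\{M_L/n\in I\}}\bigr)=\sup_I\,(f-\mathscr F_J). \tag{3.1}
$$

*Proof.* Write $\psi^*(m)=\sup_t[tm-\psi(t)]$ for the Legendre transform. For $|m|<1$, formula (2.2) and Fubini's theorem give

$$
\phi^*(m)=\int_0^\infty\bigl(|m|-\mathfrak m(s)\bigr)^+ds=\mathscr F_J(m).
$$

Fix $\ell$ and pack $\lfloor L/\ell\rfloor^d$ disjoint cubes of side $\ell$ into $\Lambda_L$. Let $\mathbb Q$ be the Ising measure obtained by deleting every bond that does not lie inside one of these cubes. For $L\ge\ell^2$ the number of deleted bonds is at most a constant times $n/\ell$. Hence, with $C=C(d,J)$,

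$$
e^{-Cn/\ell}\,\mathbb Q\le\mathbb P_L^{\pm,J}\le e^{Cn/\ell}\,\mathbb Q. \tag{3.2}
$$

Under $\mathbb Q$, the variable $M_L$ is a sum of independent copies of the magnetization $X$ of one cube, plus a remainder that is uniformly $o(n)$. Put $\phi_\ell(t)=\ell^{-d}\log E e^{tX}$. Then (3.2) gives $|\phi-\phi_\ell|\le C/\ell$ on $\mathbb R$, and so $|\phi^*-\phi_\ell^*|\le C/\ell$ on $[-1,1]$.

The function $\phi_\ell^*$ is finite on $[-1,1]$, because $X$ takes each of the values $\pm\ell^d$ with positive probability. Being convex and lower semicontinuous, it is continuous there. Hence so is the uniform limit $\phi^*$.

Cramér's theorem [5, Theorem 2.1.24] says that averages of independent copies of a finite-valued random variable obey a large-deviation principle, with rate function the Legendre transform of the logarithmic moment generating function. It yields

$$
\frac1n\log\mathbb Q(M_L/n\in I)\longrightarrow-\inf_I\phi_\ell^*,
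$$

where the $o(n)$ remainder is absorbed by slightly enlarging or shrinking $I$. Using (3.2) and letting $\ell\to\infty$ proves (3.1) for $f=0$. For general $f$, cut $I$ into finitely many intervals on which $f$ has arbitrarily small oscillation. ∎

Next we define the factor $r$ of Section 1.3. For $s>0$ let

$$
u_+(s)=\frac{1-s^{-1}}{1-e^{-\kappa}},\qquad u_-(s)=\frac{s-1}{e^\kappa-1}.
$$

These are chosen so that, for a $\{0,1\}$-valued random variable $Y$,

$$
E\,e^{\mp\kappa Y}=s^{\mp1}\quad\Longleftrightarrow\quad EY=u_\pm(s). \tag{3.3}
$$

Both functions have positive derivative and map $[1,e^\kappa]$ onto $[0,1]$. For $1<s<e^\kappa$ they satisfy

$$
\frac{u_+(s)}{u_-(s)}=\frac{e^\kappa}s>1,\qquad\frac{1-u_-(s)}{1-u_+(s)}=s. \tag{3.4}
$$

For $m\in[-1,1]$ and $c\in(0,1)$, let $r(m,c)\in(1,e^\kappa)$ be the unique root $s$ of

$$
\frac{1+m}2u_+(s)+\frac{1-m}2u_-(s)=c. \tag{3.5}
$$

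At the root, the left-hand side has positive derivatives in both $s$ and $m$. By the implicit function theorem, $r$ is smooth, strictly decreasing in $m$ and strictly increasing in $c$.

The first equation in (2.8) determines $q_+$ from $q_-$. By (3.4), its solutions are therefore the pairs $(u_+(s),u_-(s))$ with $s\in[1,e^\kappa]$. So the unique solution of (2.8) is

$$
q_\pm=u_\pm\bigl(r(m,c)\bigr). \tag{3.6}
$$

We now turn to the salt. For a spin configuration $\sigma$ with magnetization $M$, let

$$
W(M)=\sum_{S\colon N_L(S)=N}e^{\kappa Q_L(\sigma,S)}.
$$

Permuting the sites shows that this sum depends on $\sigma$ only through $M$. Let $\langle\cdot\rangle_\sigma$ denote expectation under $P_L^{\pm,c,h}$ given $\sigma$; its weights are $e^{\kappa Q_L}/W(M)$. Flipping the spin at $x$ adds $-\sigma_xS_x$ to $Q_L$. Consequently, for every $A\subset\Lambda_L$,

$$
\Bigl\langle\prod_{x\in A}e^{-\kappa\sigma_xS_x}\Bigr\rangle_\sigma=\frac{W\bigl(M-2\sum_{x\in A}\sigma_x\bigr)}{W(M)}. \tag{3.7}
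$$

The following lemma is the heart of the proof.

**Lemma 3.2.** *For $M\in\{-n,-n+2,\dots,n-2\}$, the ratio $R(M)=W(M+2)/W(M)$ satisfies*

$$
r\Bigl(\frac{M+2}n,c_L\Bigr)\le R(M)\le r\Bigl(\frac Mn,c_L\Bigr). \tag{3.8}
$$

*Proof.* Let $\sigma$ have magnetization $M=mn$ with $|m|<1$. Choose a plus site $x$ and a minus site $y$. Identity (3.7) with $A=\{x\}$, $\{y\}$ and $\{x,y\}$ reads

$$
\langle e^{-\kappa S_x}\rangle_\sigma=\frac1{R(M-2)},\qquad\langle e^{\kappa S_y}\rangle_\sigma=R(M),\qquad\langle e^{-\kappa S_x}e^{\kappa S_y}\rangle_\sigma=1. \tag{3.9}
$$

By (3.3), every plus site thus holds salt with probability $u_+(R(M-2))$, and every minus site with probability $u_-(R(M))$. The total amount of salt is $N$, so

$$
\frac{1+m}2u_+\bigl(R(M-2)\bigr)+\frac{1-m}2u_-\bigl(R(M)\bigr)=c_L. \tag{3.10}
$$

By symmetry, $\operatorname{Cov}_\sigma(S_x,S_y)$ is the same for all choices of $x$ and $y$. Its sum over these choices is

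$$
\operatorname{Cov}_\sigma(Q_L,N-Q_L)=-\operatorname{Var}_\sigma(Q_L)\le0.
$$

Now $e^{-\kappa S_x}$ is a decreasing affine function of $S_x$, and $e^{\kappa S_y}$ is an increasing affine function of $S_y$. Their covariance is therefore nonnegative, which by (3.9) means that $R(M)\le R(M-2)$. Since $u_\pm$ are increasing, comparing (3.10) with (3.5) gives

$$
R(M)\le r(m,c_L)\le R(M-2).
$$

When $m=\pm1$, equation (3.10) holds with only one term and gives $R(-n)=r(-1,c_L)$ and $R(n-2)=r(1,c_L)$. Together these statements are (3.8). ∎

Since $r$ is smooth and $|c_L-c|<1/n$, the lemma implies that, uniformly in $M$,

$$
\log R(M)=\log r(M/n,c)+O(1/n). \tag{3.11}
$$

The same function $r$ appears in the variational problem.

**Lemma 3.3.** *The function $G_{h,c}$ is finite and continuously differentiable on $(-1,1)$, with*

$$
G_{h,c}'(m)=\mathscr F_J'(m)-h-\tfrac12\log r(m,c). \tag{3.12}
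$$

*Proof.* Let $p_+$ and $p_-$ be the two arguments of $\mathscr S$ in (2.4). Where both lie in $(0,1)$,

$$
\partial_\theta\mathscr G_{h,c}=c\Bigl(\log\frac{p_+}{1-p_+}-\log\frac{p_-}{1-p_-}-\kappa\Bigr),\qquad
\partial_m\mathscr G_{h,c}=\mathscr F_J'(m)-h+\frac12\log\frac{1-p_+}{1-p_-}.
$$

The second formula uses $\mathscr S(p)-p\mathscr S'(p)=\log(1-p)$.

Take $q_\pm$ from (3.6) and set $\theta(m)=(1+m)q_+/(2c)$. By (2.8), we have $\theta(m)\in(0,1)$, and at this point $p_\pm=q_\pm$ and $\partial_\theta\mathscr G_{h,c}=0$. As $\mathscr G_{h,c}$ is convex in $\theta$, it follows that $G_{h,c}(m)=\mathscr G_{h,c}(m,\theta(m))$. The function $\theta(m)$ is smooth, so the chain rule and (3.4) give (3.12). ∎

### 3.2. Proofs of Theorems 2.1 and 2.2

*Proof of Theorem 2.1.* Summing (2.1) over the salt gives

$$
P_L^{\pm,c,h}(\sigma)\ \propto\ \mathbb P_L^{\pm,J}(\sigma)\,e^{hM_L}\,W(M_L). \tag{3.13}
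$$

Add up (3.11) over the magnetizations $-n,-n+2,\dots,M-2$. The result is a Riemann sum of mesh $2/n$ for a smooth function, so

$$
e^{hM}W(M)=W(-n)\,e^{nf(M/n)+O(1)},\qquad f(m):=hm+\frac12\int_{-1}^m\log r(m',c)\,dm'.
$$

The factor $W(-n)$ cancels upon normalization. By Lemma 3.3, $\mathscr F_J-f$ differs from $G_{h,c}$ by a constant, and we use this to extend $G_{h,c}$ continuously to $[-1,1]$. Applying Lemma 3.1 to an interval $I\subset[-1,1]$ of positive length, and then to $[-1,1]$ for the normalization, we get

$$
\lim_{L\to\infty}\frac1n\log P_L^{\pm,c,h}(M_L/n\in I)=-\inf_IG_{h,c}+\inf_{(-1,1)}G_{h,c}. \tag{3.14}
$$

Taking $I=[m-\epsilon,m+\epsilon]$ and letting $\epsilon\downarrow0$ proves (2.5).

In (3.12), $\mathscr F_J'$ is nondecreasing and tends to $\pm\infty$ at $\pm1$, while $-\frac12\log r$ is bounded and strictly increasing in $m$. Hence $G_{h,c}'$ increases continuously and strictly from $-\infty$ to $+\infty$. So $G_{h,c}$ is strictly convex, and its minimizer $m(h,c)$ is the unique solution of

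$$
\mathscr F_J'(m)-\tfrac12\log r(m,c)=h. \tag{3.15}
$$

This solution increases strictly with $h$. It is continuous in $(h,c)$ because, for $m=m(h,c)$ and small $\epsilon>0$, the inequalities $G_{h,c}'(m-\epsilon)<0<G_{h,c}'(m+\epsilon)$ persist under small changes of $h$ and $c$. ∎

*Proof of Theorem 2.2.* By (3.13), the spin marginal has a positive density with respect to $\mathbb P_L^{\pm,J}$ that depends only on $M_L$. The two measures thus agree once $M_L$ is given, which proves (2.6). Now let $m=m(h,c)$. Part (2) follows from (3.14) applied to $[-1,m-\epsilon]$ and $[m+\epsilon,1]$, since both limits are negative.

For part (1), fix $A\subset\Lambda$. The right-hand side of (3.7) is a product of at most $|A|$ factors $R(M')^{\pm1}$ with $|M'-M|\le2|A|$. So (3.11) gives

$$
\Bigl\langle\prod_{x\in A}e^{-\kappa\sigma_xS_x}\Bigr\rangle_\sigma=\prod_{x\in A}r(M_L/n,c)^{-\sigma_x}+O(1/n). \tag{3.16}
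$$

A spin flip preserves $N_L$ and changes the energy by at most $b=4dJ+2|h|+\kappa$. The event $\{\sigma_\Lambda=\bar\sigma\}$ therefore has probability at least $(1+e^b)^{-|\Lambda|}$. By part (2), $M_L/n\to m$ in probability also after conditioning on this event. Averaging (3.16) under the conditional measure, we obtain

$$
\lim_{L\to\infty}E_L^{\pm,c,h}\Bigl(\prod_{x\in A}e^{-\kappa\bar\sigma_xS_x}\,\Big|\,\sigma_\Lambda=\bar\sigma\Bigr)=\prod_{x\in A}r(m,c)^{-\bar\sigma_x}.
$$

By (3.3) and (3.6), this limit is the expectation of the same product under the Bernoulli measure on the right of (2.7). Since $\kappa\ne0$, the functions $1$ and $e^{-\kappa\bar\sigma_xS_x}$ span all functions of $S_x$. The products indexed by $A\subset\Lambda$ therefore span all functions of $S_\Lambda$, including the indicator of $\{S_\Lambda=\bar S\}$. This proves (2.7). ∎

*Proof of Proposition 2.3.* For $|m|\le m_\star$ we have $\mathscr F_J'(m)=0$, so (3.15) reads $h=-\frac12\log r(m,c)$. By (3.4) and (3.6), this is (2.9). In particular,

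$$
h_\pm(c)=-\tfrac12\log r(\pm m_\star,c).
$$

As $c\downarrow0$ we have $r\to1$, because $0<u_-(r)\le c$. The other claims follow from $r>1$, the continuity and strict monotonicity of $r$ in each variable, and the strict monotonicity of $m(h,c)$ in $h$. ∎
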